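\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage{indentfirst}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prob}[thm]{Problem}
\newtheorem{obs}[thm]{Observation}

\def\ca{\circlearrowright}
\def\RR{\mathcal R}
\def\TT{\mathcal T}
\def\Gf{G_{\mathrm{first}}}
\def\Gl{G_{\mathrm{last}}}

\begin{document}

\title{Bounded Saturation of Ordered Graphs is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bo\v skovi\'c and Keszegh proved that the saturation function of an ordered or cyclically ordered graph is either bounded or linear. They asked whether an algorithm can tell which case holds for a given graph.

We prove that in both settings there is no such algorithm. Thus the dichotomy has no effective characterization, and the constant in the bounded case cannot be estimated by any computable function of the size of the forbidden graph.

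We also show that boundedness is coNP-hard to decide already for ordered matchings, in contrast with permutation matrices. Finally, we solve another problem of Bo\v skovi\'c and Keszegh by giving a graph whose ordered saturation function is bounded and whose cyclic saturation function is linear.
\end{abstract}

\section{Introduction}

An extremal problem asks how large a structure can be if it avoids a forbidden substructure. The corresponding \emph{saturation} problem asks how small an avoiding structure can be if nothing can be added to it. For graphs this question goes back to Erd\H os, Hajnal and Moon \cite{ehm}; see \cite{survey} for a survey.

In several settings the answer is known to be either bounded or linear in the number of vertices, and the main task is to sort the forbidden structures into these two classes. We show that for graphs with a linear or cyclic order on their vertices no algorithm can carry out this task.

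\subsection{Saturation functions}

All graphs are finite and simple. An \emph{ordered} (resp.\ \emph{cyclically ordered}) \emph{graph} comes with a linear (resp.\ cyclic) order of its vertices. A \emph{copy} of $G$ in $H$ is given by an injection $V(G)\to V(H)$ that preserves this order and maps edges to edges. If there is no copy, $H$ \emph{avoids} $G$. We regard an ordered graph also as a cyclically ordered one, by letting the first vertex follow the last. In a \emph{matching} all degrees are one.

A host graph $H$ \emph{saturates} a graph $G$ with at least one edge if $H$ avoids $G$ and the addition of any missing edge creates a copy of $G$. The least number of edges of such a host on $n$ vertices is denoted by $sat_<(n,G)$ in the ordered case and by $sat_\ca(n,G)$ in the cyclic case.

\subsection{A brief history}

For unordered graphs, K\'aszonyi and Tuza \cite{kt} proved that the saturation function is bounded if the forbidden graph has an isolated edge, and linear otherwise. Fulek and Keszegh \cite{fk} proved the bounded--linear dichotomy for $0$-$1$ matrices and asked whether it is decidable. After work of Geneson \cite{geneson}, Berendsohn \cite{berendsohn} showed that a permutation matrix has bounded saturation function exactly when it is indecomposable. Brahms, Duan, Geneson and Greene \cite{bdgg} obtained decidability for a variant in which the number of rows of the host is fixed.

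Ordered and cyclically ordered graphs were first treated by Bo\v skovi\'c and Keszegh \cite{bk}. They proved that $sat_<(n,G)$ and $sat_\ca(n,G)$ are each either $O(1)$ or $\Theta(n)$, and they found infinite families of both kinds. They characterized boundedness for the weaker notion of semisaturation. For saturation they left open both the characterization and the existence of an algorithm. They also asked whether $sat_\ca(n,G)=O(sat_<(n,G))$ for every ordered graph $G$.

Recently the same authors \cite{oriented} showed that for oriented graphs boundedness is decidable, by bounding the size of the relevant hosts polynomially. They note there that no characterization is known even for ordered matchings.

\subsection{Our results}

Our main result is that no algorithm decides whether $sat_<(n,G)$ is bounded (Theorem~\ref{thm:main}), and that the same holds for $sat_\ca(n,G)$ (Theorem~\ref{thm:cyclic}). More precisely, from a finite set of Wang tiles we compute a graph $G$ such that both functions are $O(1)$ if the tiles can form a rectangle with white boundary, and both are $\Theta(n)$ otherwise.

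Reductions from tiling problems, with the grid encoded by two commuting functions, are a standard tool in logic \cite{bgg}. Tilings were also used by Braunfeld \cite{braunfeld} for the joint embedding property of graph classes with finitely many forbidden induced subgraphs. The difficulty here is that there is only one forbidden graph. It has to express what the host must avoid and also, through its vertices of degree one, what the host must contain.

For ordered matchings we prove that deciding boundedness is coNP-hard (Corollary~\ref{cor:hard}). Hence, unless $\mathrm P=\mathrm{NP}$, they have no characterization that can be tested in polynomial time, as Berendsohn's can. Finally, we give a graph on $36$ vertices with $sat_<(n,G)=O(1)$ and $sat_\ca(n,G)=\Theta(n)$ (Theorem~\ref{thm:separation}).

Section~\ref{sec:ordered} contains the reduction, which works in the two settings at once, and the result on matchings. Section~\ref{sec:cyclic} contains the results on cyclically ordered graphs. In Section~\ref{sec:discussion} we list what remains open.

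\section{Saturation of ordered graphs}\label{sec:ordered}

We begin with some notation for ordered graphs. A \emph{back-neighbor} of a vertex $w$ is a smaller vertex joined to $w$, and the \emph{back-degree} of $w$ is the number of these. A \emph{leaf} is a vertex of degree one. We write $A+B$ for the disjoint union in which all of $A$ precedes all of $B$. The star $Q_j$ consists of $j$ leaves followed by their common neighbor; in particular $Q_0$ is a single vertex.

\begin{thm}\label{thm:main}
There is no algorithm that decides for a given ordered graph $G$ whether $sat_<(n,G)=O(1)$ or $sat_<(n,G)=\Theta(n)$.
\end{thm}

We use witnesses, as in \cite{fk,berendsohn,bk}. The following definition and lemma apply both to ordered and to cyclically ordered graphs.

\begin{defi}
Let $G$ have no isolated vertices. A \emph{witness} of $G$ is a graph that avoids $G$ and has two consecutive isolated vertices such that adding any edge incident to either of them creates a copy of $G$.
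\end{defi}

\begin{lem}[see \cite{bk}]\label{lem:witness}
A graph $G$ without isolated vertices has bounded saturation function if and only if it has a witness.
\end{lem}

\begin{proof}
A large saturating host with boundedly many edges has two consecutive isolated vertices, so it is a witness. Conversely, in a witness $H$ replace the two isolated vertices by any larger number of them, and then add edges greedily until the graph saturates $G$. No edge is added at these vertices, so the result has at most $\binom{|V(H)|}{2}$ edges.
\end{proof}

The proof of Theorem~\ref{thm:main} passes through an intermediate problem, which we now define.

\begin{defi}
For an ordered graph $M$, let $M^+$ be obtained by adding a new first vertex and joining it to the last vertex of $M$ only. We say that $M$ \emph{ends at} a vertex $w$ of an ordered graph $W$ if $w$ is the last vertex of a copy of $M$ in $W$. We say that $M$ is \emph{tight at} $w$ if $M$ ends at $w$ but $M^+$ does not.
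\end{defi}

\begin{obs}\label{obs:tight}
If $M$ ends at $w$ and the back-degree of $w$ equals that of the last vertex of $M$, then $M$ is tight at $w$.
\end{obs}

Throughout, $F$ is the ordered graph on $\{1,\dots,10\}$ in which $1,\dots,5$ form a clique and $10$ is joined to $5,6,7,8,9$. A vertex is called \emph{blue} if $K_2+K_5$ ends at it.

\begin{obs}\label{obs:blue}
An ordered graph avoids $K_2+F$ if and only if the following holds: whenever $u$ is a blue back-neighbor of $w$, at most three back-neighbors of $w$ are larger than $u$.
\end{obs}

\begin{defi}
A \emph{rule set} is a finite set $\RR$ of ordered graphs of minimum degree at least two. A non-empty ordered graph $W$ is a \emph{model} of $\RR$ if
\begin{enumerate}
\item[(M1)] $W$ avoids $K_2+F$;
\item[(M2)] $F$ ends at the last vertex of $W$ and at no other vertex;
\item[(M3)] at every vertex of back-degree at least four, except possibly the last vertex, some member of $\RR$ is tight.
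\end{enumerate}
\end{defi}

\subsection{From rule sets to saturation}

\begin{thm}\label{thm:rules}
From a rule set $\RR$ one can compute an ordered graph $G$ without isolated vertices such that the following are equivalent:
\begin{enumerate}
\item $\RR$ has a model;
\item $sat_<(n,G)=O(1)$;
\item $sat_\ca(n,G)=O(1)$.
\end{enumerate}
\end{thm}

Let $M_1,\dots,M_r$ be the members of $\RR\cup\{Q_0,Q_1,Q_2,Q_3,F\}$. The \emph{blocks} are $B_0=K_2+F$ and $B_i=M_i^+$ for $1\le i\le r$. Let $b\ge 12$ be the largest number of vertices in a block, and let $N=r+b+8$.

The graph $G$ has $N$ \emph{anchors} $a_1<\dots<a_N$. All pairs of anchors are joined, except for $a_1a_2$ and $a_{N-1}a_N$. For $0\le i\le r$ we place $B_i$ between $a_{i+3}$ and $a_{i+4}$, and for $i\ge1$ we join the last vertex of $B_i$ to $a_{i+4}$. Finally we add four vertices $x,y,x',y'$ and one more copy of $F$, called the \emph{tail}, in the order
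\[
y,\ a_1,\ x,\ a_2,\ \dots,\ a_{N-1},\ x',\ a_N,\ \text{tail},\ y',
\]
and we add the edges $yx$, $ya_1$ and $x'y'$.

Denote the first two vertices of $B_0$ by $m_1,m_2$. The only isolated edges of $G$ are $m_1m_2$ and $x'y'$. A \emph{run} is a set of at most four consecutive leaves that is immediately followed by their common neighbor. Since the members of $\RR$ have minimum degree at least two, $G$ has no isolated vertices, and every leaf of $G$
\begin{enumerate}
\item[(a)] is one of $x,x',y',m_2$, or
\item[(b)] belongs to a run, or
\item[(c)] is the first vertex of a block $M_i^+$ with $M_i\in\RR\cup\{F\}$.
\end{enumerate}

By Lemma~\ref{lem:witness}, Theorem~\ref{thm:rules} follows from the next two lemmas.

\begin{lem}\label{lem:extract}
If $G$ has a witness in the ordered or in the cyclic sense, then $\RR$ has a model.
\end{lem}

\begin{proof}
Let $H$ be a witness with isolated vertices $v',v$, where $v$ immediately follows $v'$. In the cyclic case we order $V(H)$ linearly, starting from $v$; copies of $G$ are still meant cyclically. For vertices $z,z'$ of $G$, the \emph{arc} $(z,z')$ consists of the vertices strictly between them when we go from $z$ to $z'$ in the cyclic order. In both settings, if a copy of $G$ maps $z$ to $v$ and $z'$ to some $w>v$, then it maps the arc $(z,z')$ into the interval $(v,w)$ preserving the order, and it maps no other vertex there.

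Adding $v'v$ creates a copy of $G$. The new edge plays the role of an isolated edge whose ends are consecutive, so $m_1$ is mapped to $v'$ and $m_2$ to $v$. The rest of $B_0$ gives a copy of $F$ after $v$. Let $c$ be the first vertex such that the interval $(v,c]$ contains a copy of $F$, and let $W$ be the ordered graph induced on $(v,c]$. We show that $W$ is a model.

Property (M2) holds by the choice of $c$. The graph $W$ lies within the interval spanned by the image of $B_0$, and no edge of $G$ leaves $B_0$. Thus a copy of $K_2+F$ in $W$ could replace the image of $B_0$, giving a copy of $G$ in $H$. This proves (M1).

For (M3), let $w\ne c$ have back-degree at least four in $W$. Adding $vw$ creates a copy of $G$ in which a leaf $z$ is mapped to $v$ and its neighbor $z'$ to $w$. We go through the three kinds of leaves.

Case (a). The arc $(z,z')$ contains the tail or the copy of $F$ in $B_0$. So $(v,w)$ contains $F$, contradicting the choice of $c$.

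Case (b). Only vertices of the run are mapped into $[v,w)$. Mapping the whole run to back-neighbors of $w$ in $W$ instead, we get a copy of $G$ in $H$, a contradiction.

Case (c). Now $M_i$ ends at $w$ in $W$. By (M2) we have $M_i\ne F$, so $M_i\in\RR$. Only the last vertex of $B_i$ has a neighbor outside $B_i$. Hence a copy of $M_i^+$ ending at $w$ in $W$ could replace the image of $B_i$, giving a copy of $G$ in $H$. So $M_i$ is tight at $w$.
\end{proof}

\begin{lem}\label{lem:build}
If $\RR$ has a model, then some graph is a witness of $G$ both in the ordered and in the cyclic sense.
\end{lem}

\begin{proof}
Let $W$ be a model. Delete all edges at its last vertex except for the five edges used there by one copy of $F$. The graph is still a model, and now $F$ is tight at the last vertex. At a vertex of back-degree $j\le3$ the star $Q_j$ is tight. So for every $w\in V(W)$ we can choose an index $i(w)\in\{1,\dots,r\}$ such that $M_{i(w)}$ is tight at $w$ in $W$.

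We take the following partial copies of $G$.
\begin{itemize}
\item For $0\le i\le r$, let $G_i$ be a copy of $G$ with $B_i$ deleted. Let $L_i$ and $R_i$ be its parts before and after the deleted block.
\item Let $\Gf$ be a copy of $G$ with $y$ and $x$ deleted. Call its first two vertices $p,q$ and the remaining part $R^*$.
\item Let $\Gl$ be a copy of $G$ with $x'$, $y'$ and the tail deleted. Identify its last two vertices with $p,q$ and call the remaining part $L^*$.
\end{itemize}
These copies are otherwise disjoint, and $pq$ is an edge of neither $\Gf$ nor $\Gl$. Arrange them, together with $W$ and two isolated vertices $v',v$, in the order
\[
L^*,\ L_r,\dots,L_0,\ p,\ v',\ v,\ q,\ W,\ R_0,\dots,R_r,\ R^*.
\]
Join $p$ to all vertices before it, and join every $w\in V(W)$ to the first vertex of $R_{i(w)}$. Call the resulting graph $H$.

First we check that joining $v$ to any other vertex $w$ creates an ordered copy of $G$, and hence a cyclic one. The argument for $v'$ is the same.
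\begin{itemize}
\item If $w<p$, extend $\Gf$ by mapping $y$ to $w$ and $x$ to $v$.
\item If $w\in\{p,v',q\}$, extend $G_0$ by the new edge and a copy of $F$ in $W$.
\item If $w\in V(W)$, extend $G_{i(w)}$ by $v$ and a copy of $M_{i(w)}$ in $W$ ending at $w$.
\item If $w$ comes after $W$, extend $\Gl$ by mapping $x'$ to $v$, the tail into $W$, and $y'$ to $w$.
\end{itemize}

It remains to show that $H$ avoids $G$ even cyclically. Suppose that there is a cyclic copy of $G$, and let $U$ be the image of the anchors. Then $H[U]$ misses at most two edges, and each vertex of $U$ has at most one non-neighbor in $U$.

We claim that $U$ is the set of anchors of one of the partial copies. Call a vertex of $H$ \emph{ordinary} if it is not an anchor of any of them. The ordinary vertices span no clique of size $b+1$, since the blocks and the tail have at most $b$ vertices and $W$ avoids $K_{12}$ by (M1). So $U$ has at most $b+2$ ordinary vertices, and therefore at least three anchors other than $p$ and $q$. In $H-\{p,q\}$, anchors of different partial copies are non-adjacent, and an ordinary vertex is adjacent to at most one anchor. It follows that $U\subseteq A\cup\{p,q\}$, where $A$ is the set of anchors of a single partial copy. If this copy is $\Gf$ or $\Gl$, then $p,q\in A$ and so $U=A$. If it is $G_i$, then $U$ misses at most two vertices of $A$, so it contains at least two vertices of $R_i$. Neither $p$ nor $q$ has a neighbor in $R_i$, so again $U=A$.

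Thus the anchors of $G$ are mapped onto $A$ by a rotation. The pairs of $A$ corresponding to $a_1a_2$ and $a_{N-1}a_N$ are non-edges of $H$, so the rotation preserves the set of these two pairs. As $N>4$, it is the identity.

If $A$ belongs to $\Gf$ (resp.\ $\Gl$), then $x$ (resp.\ $x'$) is mapped between $p$ and $q$. This is impossible, as both vertices there are isolated. So $A$ belongs to some $G_i$, and there is an ordered copy of $B_i$ between $L_i$ and $R_i$. If $i=0$, all edges in this interval belong to $W$, contradicting (M1). If $i\ge1$, the last vertex of this copy of $B_i$ is adjacent to the first vertex of $R_i$, so it is a vertex $w$ of $W$ with $i(w)=i$. The first vertex of the copy is a back-neighbor of $w$, so it lies in $W$ as well. Then the whole copy lies in $W$, and $M_i^+$ ends at $w$ in $W$. This contradicts the choice of $i(w)$.
\end{proof}

\subsection{From tilings to rule sets}

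A \emph{Wang tile} is a unit square with colored sides; one of the colors is white. A set $\TT$ of tiles \emph{tiles a white rectangle} if translates of its members can fill some rectangle so that touching sides have equal colors and all sides on the boundary are white.

\begin{thm}[see {\cite[Section 3]{yang}}]\label{thm:wang}
It is undecidable whether a given finite non-empty set of Wang tiles tiles a white rectangle.
\end{thm}

The construction in \cite{yang} also uses tiles of size $1\times j$. These can be cut into unit squares, with a new color for each cut.

Fix $\TT$. A \emph{marked tile} is a member of $\TT$ together with a subset of its white sides, which we call marked. The marks will indicate the boundary. The \emph{symbols} are the marked tiles and one further symbol $\square$. We identify them with $1,\dots,k$, where $k\ge2$. A \emph{corner} is a marked tile whose left and bottom sides are marked. A triple $(\alpha,\beta,\gamma)$ of symbols is \emph{legal} if $\alpha\ne\square$ and both of the following hold.
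\begin{itemize}
\item If the right side of $\alpha$ is marked, then $\beta=\square$. Otherwise $\beta$ is a marked tile whose left color is the right color of $\alpha$, and its top and bottom sides are marked in the same way as those of $\alpha$.
\item If the top side of $\alpha$ is marked, then $\gamma=\square$. Otherwise $\gamma$ is a marked tile whose bottom color is the top color of $\alpha$, and its left and right sides are marked in the same way as those of $\alpha$.
\end{itemize}

Let $D$ be the ordered graph on the vertices
\[
s_1,\dots,s_4,\ t_1,\dots,t_4,\ h,\ g_1,\ g_2,\ \ell_0,\ell_1,\dots,\ell_k,
\]
in this order, with the following edges. The sets $S=\{s_1,\dots,s_4\}$ and $T=\{t_1,\dots,t_4\}$ are cliques. Each of $h,\ell_0,\dots,\ell_k$ is joined to all of $T$. For $i\ge1$, the vertex $\ell_i$ is also joined to $h,g_1,g_2,\ell_{i-1}$.

We extend $D$ by appending vertices at its end, one at a time. A \emph{plain} vertex has $T$ as its set of back-neighbors. An \emph{$\alpha$-cell pointing to} two previously appended vertices $u<u'$ has the nine back-neighbors
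\[
s_1,\ t_1,\dots,t_4,\ \ell_0,\ \ell_\alpha,\ u,\ u'.
\]
Note that $h$, the vertices $\ell_i$, the plain vertices and the cells are all blue. Let $C_\alpha$ be $D$ followed by two plain vertices and an $\alpha$-cell pointing to them.

\begin{defi}
The set $\RR(\TT)$ consists of the following ordered graphs:
\begin{enumerate}
\item[(R1)] $K_3+K_5$;
\item[(R2)] $C_\square$;
\item[(R3)] for each legal triple $(\alpha,\beta,\gamma)$, the graph $D$ followed by plain vertices $u_1,u_2,u_3$, a $\gamma$-cell $u_4$ pointing to $u_1,u_2$, a $\beta$-cell $u_5$ pointing to $u_2,u_3$, and an $\alpha$-cell $u_6$ pointing to $u_4,u_5$;
\item[(R4)] for each corner $\alpha$, the graph $C_\alpha$ followed by a vertex whose set of back-neighbors is $S$.
\end{enumerate}
\end{defi}

All degrees in these graphs are at least two, so $\RR(\TT)$ is a rule set. In a graph of type (R3), the graphs $C_\gamma$, $C_\beta$ and $C_\alpha$ end at $u_4$, $u_5$ and $u_6$, respectively.

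\begin{lem}\label{lem:totiling}
If $\RR(\TT)$ has a model, then $\TT$ tiles a white rectangle.
\end{lem}

\begin{proof}
Let $W$ be a model. Write $f_j(w)$ for the $j$th largest back-neighbor of $w$, if it exists. We say that $w$ \emph{has symbol} $\alpha$ if $C_\alpha$ ends at $w$.

Consider any copy of $C_\alpha$ ending at $w$, and name its vertices as in $C_\alpha$. Since $h$ and $\ell_0$ are blue, Observation~\ref{obs:blue} shows that
\[
f_1(\ell_i)=\ell_{i-1}\quad(1\le i\le k),\qquad f_4(w)=\ell_0,\qquad f_3(w)=\ell_\alpha,
\]
and that the two plain vertices of the copy are $f_2(w)$ and $f_1(w)$. Thus $\alpha$ is the number of applications of $f_1$ that lead from $f_3(w)$ to $f_4(w)$. As $f_1$ always moves to a smaller vertex, a vertex has at most one symbol.

Let $u$ be the fifth vertex of a copy of $F$ in $W$. It has back-degree at least four, and it is not blue by (M1). By (M3) some rule ends at $u$. The rules (R1)--(R3) have a blue last vertex, so this rule is of type (R4). Hence some vertex before $u$ has a corner as its symbol. Let $w_0$ be the first vertex of $W$ whose symbol is a corner.

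Call a vertex $w\le w_0$ \emph{good} if it has a symbol $\alpha\ne\square$. By (M3) some rule is tight at such a vertex. It is not (R1), because $s_1$, the triangle $s_2s_3s_4$ and the clique $T\cup\{w\}$ in the copy of $C_\alpha$ form a copy of $(K_3+K_5)^+$. It is not (R2), because symbols are unique. It is not of type (R4), by the choice of $w_0$. So it is of type (R3), and by the previous observations $u_5=f_1(w)$, $u_4=f_2(w)$ and $u_2=f_2(u_5)=f_1(u_4)$. We have proved the following.
\begin{quote}
$(*)$ If $w$ is good, then $w,f_1(w),f_2(w)$ have symbols that form a legal triple, and $f_2(f_1(w))=f_1(f_2(w))$.
\end{quote}

By the sides of a good vertex we mean those of its symbol. By $(*)$, if the right (resp.\ top) side of a good vertex $w$ is unmarked, then $f_1(w)$ (resp.\ $f_2(w)$) is a smaller good vertex. So there is a least $m\ge0$ such that $f_1^m(w_0)$ has a marked right side, and a least $m'\ge0$ such that $f_2^{m'}(w_0)$ has a marked top side.

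We define good vertices $w_{i,j}$ for $0\le i\le m$ and $0\le j\le m'$, such that $f_1$ increases $i$ and $f_2$ increases $j$ by one within this range. We also require that the right side of $w_{i,j}$ is marked exactly if $i=m$, and its top side exactly if $j=m'$. The vertices $w_{i,0}=f_1^i(w_0)$ and $w_{0,j}=f_2^j(w_0)$ satisfy this by legality. For $i<m$ and $j<m'$, put inductively
\[
w_{i+1,j+1}=f_2(w_{i+1,j})=f_1(w_{i,j+1}),
\]
where the equality is $(*)$ for $w_{i,j}$. The top side of $w_{i+1,j}$ and the right side of $w_{i,j+1}$ are unmarked. So the new vertex is good, its right side is marked as that of $w_{i+1,j}$, and its top side as that of $w_{i,j+1}$, as required.

Place the tile of $w_{i,j}$ at position $(i,j)$. By $(*)$ touching sides have equal colors. The right and top boundaries are marked. So are the left and bottom boundaries, since these marks are inherited from the corner $w_0$. Marked sides are white, which finishes the proof.
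\end{proof}

\begin{lem}\label{lem:tomodel}
If $\TT$ tiles a white rectangle, then $\RR(\TT)$ has a model.
\end{lem}

\begin{proof}
Take such a tiling, with positions $(i,j)$ for $0\le i\le m$ and $0\le j\le m'$, and mark the sides on the boundary. Let $\tau(i,j)$ be the marked tile at $(i,j)$, and let $\tau(i,j)=\square$ outside the rectangle. Put $d=m+m'+2$.

Append to $D$ vertices $w_{i,j}$ for all $i,j\ge0$ with $i+j\le d$, in decreasing order of $i+j$, breaking ties by increasing $i$. If $i+j=d$, then $w_{i,j}$ is plain. Otherwise it is a $\tau(i,j)$-cell pointing to $w_{i,j+1}$ and $w_{i+1,j}$. Then append a vertex $u$ joined to $S$, four vertices with no back-neighbors, and a vertex $c$ joined to $u$ and to these four. Call this graph $W$.

Clearly $F$ ends at $c$. The fifth vertex of any copy of $F$ has back-degree at least four, so it comes after $T$. Hence the last vertex of the copy has five back-neighbors after $T$. Only $c$ has this many, so every copy of $F$ ends at $c$ and has $u$ as its fifth vertex. Such a copy starts at $s_1$, the first vertex of $W$. This proves (M1) and (M2).

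For (M3), Observation~\ref{obs:tight} shows that
\begin{itemize}
\item (R1) is tight at $h$, at $\ell_0$ and at the plain vertices;
\item (R2) is tight at the $\square$-cells;
\item the rule (R3) of the triple $(\tau(i,j),\tau(i+1,j),\tau(i,j+1))$ is tight at $w_{i,j}$ if $(i,j)$ is in the rectangle;
\item the rule (R4) of the corner $\tau(0,0)$ is tight at $u$.
\end{itemize}
The only vertices left to check are the $\ell_i$ with $i\ge1$, and (R1) ends at each of them. The back-neighbors $h,g_1,g_2,\ell_{i-1}$ do not form a clique, so every $K_5$ ending at $\ell_i$ starts in $T$. A copy of $(K_3+K_5)^+$ ending at $\ell_i$ would have four vertices before its $K_5$, the first of them adjacent to $\ell_i$. There is no room for these, as the first neighbor of $\ell_i$ is $t_1$. So (R1) is tight at $\ell_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $\TT$, compute the graph $G$ of Theorem~\ref{thm:rules} for $\RR(\TT)$. By Lemmas~\ref{lem:totiling} and~\ref{lem:tomodel}, we have $sat_<(n,G)=O(1)$ if and only if $\TT$ tiles a white rectangle. This is undecidable by Theorem~\ref{thm:wang}.
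\end{proof}

\begin{cor}\label{cor:constant}
There is no computable function $f$ such that every ordered graph $G$ with bounded saturation function satisfies $sat_<(n,G)\le f(|V(G)|)$ for all sufficiently large $n$.
\end{cor}

\begin{proof}
Suppose that $f$ exists, and let $G$ have bounded saturation function and no isolated vertices. Take a large minimum saturating host and delete all its isolated vertices except two consecutive ones. This leaves a witness with at most $2f(|V(G)|)+2$ vertices. So a finite search would decide boundedness for the graphs in the proof of Theorem~\ref{thm:main}, a contradiction.
\end{proof}

\subsection{Saturation of ordered matchings}

The graphs above contain large cliques. We now show that the problem is computationally hard for matchings too. We need two results of \cite{bk}.

An ordered graph without isolated vertices is \emph{separable} if it equals $A+B$ for two graphs $A,B$ that both have edges. Let $\Lambda$ be the ordered matching on $\{1,\dots,18\}$ with edges
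\[
\{1,3\},\{2,5\},\{4,9\},\{6,7\},\{8,11\},\{10,13\},\{12,15\},\{14,17\},\{16,18\}.
\]
For an ordered graph $A$, let $\Lambda(A)$ be obtained by inserting a disjoint copy of $A$ between the vertices $10$ and $11$.

\begin{thm}[Bo\v skovi\'c and Keszegh \cite{bk}]\label{thm:bk}
\leavevmode
\begin{enumerate}
\item[(i)] If $G$ is separable, then $sat_<(n,G)=\Theta(n)$.
\item[(ii)] If $A$ has no vertex of degree zero or two, then $sat_<(n,\Lambda(A))=O(1)$.
\end{enumerate}
\end{thm}

Part (ii) is a special case of the last theorem of \cite[Section 2.1]{bk}. In the notation used there, $\Lambda(A)$ is non-separable, begins with $\Gamma_{\{0,0,1,0\}}$ and ends with $\Gamma_{\{0,0,0,0\}}$.

\begin{defi}
For non-empty ordered matchings $Y$ and $Z$, let $\Gamma(Y,Z)$ consist of a copy of $Y$, two copies of $Z$ and three edges $l_1r_1$, $l_2r_2$, $l_3r_3$, arranged in the order
\[
l_1,\ l_2,\ Z,\ r_1,\ Y,\ l_3,\ Z,\ r_2,\ r_3.
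\]
\end{defi}

The first half of the next proof extends an argument of \cite{bk} in which a single edge is replaced. The host in the second half is modeled on the witness given there for $\Gamma_{\{0,1,0\}}$. We say that an edge \emph{covers} whatever lies strictly between its ends.

\begin{thm}\label{thm:matchings}
Let $Y$ and $Z$ be non-empty ordered matchings with $sat_<(n,Y)=O(1)$. Then $sat_<(n,\Gamma(Y,Z))=O(1)$ if and only if $Z$ avoids $Y$.
\end{thm}

\begin{proof}
Write $G=\Gamma(Y,Z)$. Suppose first that $Z$ contains $Y$, and that a host $H$ saturating $G$ has an isolated vertex $v$ other than its last vertex. An edge from $v$ to the last vertex can only play the role of $l_3r_3$, so there is a copy of $Z$ after $v$. Let $w$ be the first vertex such that $(v,w]$ contains $Z$, and add $vw$. Every $l_ir_i$ covers a copy of $Z$, so the new edge belongs to the image of one of the three inserted matchings. The rest of $G$ is then mapped outside $[v,w]$. Since $(v,w]$ contains both $Z$ and $Y$, we can move that matching into $(v,w]$ and get a copy of $G$ in $H$. This contradiction shows that $sat_<(n,G)\ge(n-1)/2$.

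Now suppose that $Z$ avoids $Y$. Take a large minimum host $H_Y$ saturating $Y$. It has two consecutive isolated vertices, neither of them first or last. Arrange $H_Y$, two copies $Y',Y''$ of $Y$ and six copies of $Z$, which we call \emph{pieces}, together with six further vertices, as
\[
p_1,\ p_2,\ Z,\ p_3,\ Z,\ Y',\ Z,\ H_Y,\ Z,\ Y'',\ Z,\ q_3,\ Z,\ q_2,\ q_1.
\]
Let $y'_-,y'_+$ and $y''_-,y''_+$ be the first and last vertices of $Y'$ and of $Y''$. We get $H$ by adding the seven \emph{long} edges
\[
p_1p_3,\quad p_2y'_-,\quad p_2y''_-,\quad p_3q_3,\quad y'_+q_2,\quad y''_+q_2,\quad q_3q_1.
\]

Let $v$ be one of the two isolated vertices, and join it to another vertex $w$. We list the images of $l_1r_1,l_2r_2,l_3r_3$ and of $Y$; the two copies of $Z$ are present in each case.

Case 1: $w>y''_-$. Take $p_1p_3$, $p_2y''_-$, $vw$ and $Y'$.

Case 2: $w<y'_+$. Take $wv$, $y'_+q_2$, $q_3q_1$ and $Y''$.

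Case 3: $y'_+\le w\le y''_-$. Take $p_2y'_-$, $p_3q_3$, $y''_+q_2$ and a copy of $Y$ formed by the new edge and edges of $H_Y$. If $w$ is outside $H_Y$, we get this copy by joining $v$ to the first or last vertex of $H_Y$ and moving that endpoint to $w$.

It remains to show that $H$ avoids $G$. Suppose that there is a copy, and let $e$ be the image of $l_2r_2$. In the list of long edges both the left and the right ends are non-decreasing, so no edge of $H$ covers a long edge. Hence the image of $Y$ uses no long edge. By Theorem~\ref{thm:bk}(i), $Y$ is not separable, so its image lies in a single piece and must be $Y'$ or $Y''$. The two cases are symmetric, so say it is $Y'$. Then $e=p_2y''_-$ or $e=p_3q_3$. In the first case the image of $l_3r_3$ has exactly one end in the interval $(y'_+,y''_-)$. In the second case the image of $l_1r_1$ has exactly one end in $(p_3,y'_-)$. There are no such edges in $H$. So $H$ is a witness of $G$.
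\end{proof}

\begin{cor}\label{cor:hard}
It is coNP-hard to decide whether $sat_<(n,G)=O(1)$ for a given ordered matching $G$.
\end{cor}

\begin{proof}
Bose, Buss and Lubiw \cite{bbl} proved that it is NP-complete to decide, given two permutations $\pi$ and $\sigma$, whether $\sigma$ contains $\pi$ as a pattern. For a permutation $\pi$ of length $j$, let $A_\pi$ be the ordered matching with edges $\{i,j+\pi(i)\}$, $1\le i\le j$. Then $\sigma$ contains $\pi$ exactly if $A_\sigma$ contains $A_\pi$.

Put $Y=\Lambda(A_\pi)$ and $Z=\Lambda(A_\sigma)$. In both graphs ten vertices precede the inserted part and eight follow it, so $Z$ contains $Y$ exactly if $A_\sigma$ contains $A_\pi$. By Theorems~\ref{thm:bk}(ii) and~\ref{thm:matchings}, the matching $\Gamma(Y,Z)$ has bounded saturation function if and only if $\sigma$ avoids $\pi$.
\end{proof}

\section{Saturation of cyclically ordered graphs}\label{sec:cyclic}

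Theorem~\ref{thm:rules} covers the cyclic case, so the main result carries over.

\begin{thm}\label{thm:cyclic}
There is no algorithm that decides for a given cyclically ordered graph $C$ whether $sat_\ca(n,C)=O(1)$ or $sat_\ca(n,C)=\Theta(n)$. In the bounded case, no computable function of $|V(C)|$ bounds $sat_\ca(n,C)$ for all sufficiently large $n$.
\end{thm}

\begin{proof}
Let $C$ be the graph of Theorem~\ref{thm:rules} for $\RR(\TT)$, regarded cyclically. By Lemmas~\ref{lem:totiling} and~\ref{lem:tomodel}, $sat_\ca(n,C)=O(1)$ if and only if $\TT$ tiles a white rectangle. The first statement follows from Theorem~\ref{thm:wang}. The second follows from the first as in Corollary~\ref{cor:constant}.
\end{proof}

For these graphs the two saturation functions have the same order of magnitude. In general the cyclic one can be larger, because of the following obstruction.

\begin{claim}\label{claim:clique}
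Let $r\ge3$, and let $C$ be a cyclically ordered graph on at most $2r$ vertices that has a component $K_r$ on $r$ consecutive vertices. Then $sat_\ca(n,C)=\Theta(n)$.
\end{claim}

\begin{proof}
Suppose that a host $H$ on $n\ge2$ vertices saturates $C$ and has an isolated vertex $v$. Order $V(H)$ linearly, starting from $v$. An edge added at $v$ lies in no triangle, so $H$ itself contains $K_r$. Let $w$ be the first vertex at which $K_r$ ends, and consider a copy of $C$ created by adding $vw$. Both $v$ and $w$ belong to this copy, but not to its component $K_r$. That component is an interval of $C$, so it lies entirely before $w$ or entirely after $w$. By the choice of $w$ it lies after $w$. Thus $H$ contains $K_r+K_r$, which contains $C$, a contradiction. Hence $sat_\ca(n,C)\ge n/2$, and the dichotomy of \cite{bk} finishes the proof.
\end{proof}

\begin{thm}\label{thm:separation}
The graph $G=\Lambda(K_{18})$ satisfies $sat_<(n,G)=O(1)$ and $sat_\ca(n,G)=\Theta(n)$.
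\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:bk}(ii), and Claim~\ref{claim:clique} with $r=18$.
\end{proof}

\section{Discussion}\label{sec:discussion}

Three of the four combinations of bounded and linear behavior of $sat_<$ and $sat_\ca$ were realized in \cite{bk}. Theorem~\ref{thm:separation} supplies the fourth.

By Lemma~\ref{lem:witness}, a search for a witness eventually confirms boundedness for any graph without isolated vertices that has this property. Our results therefore imply that the linear case cannot be exhausted by any computable list of algorithmically testable sufficient conditions. A characterization may still exist for restricted classes. For matchings we proved only hardness, and the following remains open.

\begin{prob}
Is it decidable whether a given ordered, or cyclically ordered, matching has bounded saturation function?
\end{prob}

Our proof uses that when an edge $vw$ is added, a prescribed part of the new copy is confined to the interval between $v$ and $w$. In a $0$-$1$ matrix, a new $1$ entry confines the rest of the copy only to the four quadrants around it. So the argument does not transfer directly, and we do not settle the question of Fulek and Keszegh.

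\begin{prob}[\cite{fk}]
Is it decidable whether a given $0$-$1$ matrix has bounded saturation function?
\end{prob}

\end{document}
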